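# Singular $G$-monopoles on transversely holomorphic flows: a Kobayashi–Hitchin correspondence in all odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith identified irreducible $G$-monopoles with Dirac singularities on $S^1\times\Sigma$ with stable meromorphic pairs on the curve $\Sigma$. We prove a correspondence of this kind on every closed manifold with a transversely holomorphic flow. It holds in every odd dimension, for every compatible metric and compact connected group, and for arbitrary meromorphic singularities of codimension at least three. The flow need not preserve any transverse metric. In dimension three the solutions have exactly the classical Dirac asymptotics.

## 1. Introduction

### 1.1 Known results

Charbonneau and Hurtubise [CH] classified $U(N)$-monopoles with Dirac singularities on $S^1\times\Sigma$ with a product metric. Smith [Sm] extended this to compact connected groups.

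On other closed manifolds, the best results I know concern unitary groups.

- Biswas and Hurtubise [BiH] proved injectivity on quasi-regular Sasakian three-folds.
- Yoshino [Y] proved existence for stable bundles on three-manifolds with a unit Killing field and an invariant Riemannian submersion to an orbifold Riemann surface.
- Mochizuki [M2] treated flat three-tori. His work on noncompact quotients of $\mathbb R^3$, such as [M3], goes in a different direction.

These results are three-dimensional, and the flow is always isometric. In higher dimensions, Baraglia and Hekmati [BaH] treat nonsingular basic bundles on taut Riemannian foliations; see also [GKO].

The general existence theorems of [Si, M1, ZZZ] need a global complex manifold and a background bundle metric with bounded mean curvature, relative to which stability is defined. Neither is given in our setting.

### 1.2 Setting

Let $G\subset U(N)$ be compact and connected, with complexification $G^c$. Let $\mathfrak z$ be the centre of $\mathfrak g$.

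Let $M$ be closed and connected, of dimension $m=2n+1\ge3$, with a *transversely holomorphic flow*. This is an atlas of boxes $I\times B\subset\mathbb R\times\mathbb C^n$ with transition maps $(t'(t,z),z'(z))$, where $\partial_tt'>0$ and $z'$ is holomorphic.

A function is *holomorphic* if it is locally a holomorphic function of $z$ alone. Bundles with holomorphic transition functions are the same as bundles with a flat partial connection along $\mathcal V=\langle\partial_t,\partial_{\bar z_1},\dots,\partial_{\bar z_n}\rangle$.

Fix any Riemannian metric that is Hermitian on the orthogonal complement of the flow, and any smooth real function $b$. Let $\xi$ be the positive unit field along the flow and $\alpha$ its dual form. Let $\omega$ be the fundamental form of $\xi^\perp$, and $\Lambda$ contraction with $\omega$.

A *monopole* is a $G$-bundle with a connection $A$ and a Higgs field $\Phi$ such that, for a constant $c\in i\mathfrak z$,
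$$
\nabla_A-i\Phi\alpha\ \text{ is flat along }\mathcal V,\qquad K:=i(\Lambda F_A-\nabla_\xi\Phi-b\Phi)=c. \tag{1}
$$
It is *irreducible* if every parallel section of the adjoint bundle commuting with $\Phi$ lies in $\mathfrak z$.

For $n=1$, taking components shows that (1) is
$$
F_A+ic\,\omega=*\bigl(d_A\Phi+(b\alpha-\iota_\xi d\alpha)\Phi\bigr).
$$
If the flow lines are geodesics and $b=0$, this is the Hermitian–Einstein–Bogomolny equation of [CH, Sm, Y].

The first equation in (1) makes the complexified bundle $P$ holomorphic. Conversely, a smooth reduction $h$ of a holomorphic $G^c$-bundle to $G$ determines a unique pair $(A,\Phi)$ inducing its holomorphic structure. We write $K(h)$ for the resulting $K$. We also regard $h$ as a metric on $E=P\times_{G^c}\mathbb C^N$.

**Singularities.** A *singular set* is a closed set $Z\subset M$ of Hausdorff dimension at most $m-3$ that lies locally in the zero set of a holomorphic function $f\not\equiv0$.

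A holomorphic $G^c$-bundle $P$ on $M\setminus Z$ is *meromorphic* if each point of $M$ has a box $U$, such a function $f$, and a holomorphic section $\mathbf e$ of $P$ on $U\setminus\{f=0\}$, with the following property. If $(e_i)$ is the induced frame of $E$, then all $fe_i$ and $fe_i^*$ extend holomorphically to $U\setminus Z$. We call $\mathbf e$ a *meromorphic frame*.

A reduction, or a monopole, is *moderate* if these data can be chosen with all $fe_i$ and $fe_i^*$ bounded. This is a variant of condition (D) of Mochizuki and Yoshino [MY].

**Stability.** On the trivial line bundle, $\Delta\varphi:=-K(e^\varphi)$ is a real elliptic operator with $\Delta1=0$ (§2). By the maximum principle and the Fredholm alternative, as in Gauduchon's theorem [LT], there is a unique smooth positive probability measure $\nu$ annihilating its image. For a meromorphic vector bundle $F$ put
$$
\deg F=\int_{M\setminus Z}\operatorname{tr}K(h)\,d\nu,
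$$
where $h$ is a moderate metric with $K(h)$ bounded. We prove in §5 that such metrics exist and give the same value. The *slope* $c(P)\in i\mathfrak z$ is defined by $d\chi(c(P))=\deg P(\chi)$ for all characters $\chi$ of $G^c$.

Following Ramanathan [R], call $P$ *stable* if $\deg\operatorname{ad}P_Q<0$ for every holomorphic reduction $P_Q$ to a maximal parabolic subgroup, defined off any singular set $Z'\supset Z$. Call $P$ *polystable* if it is induced from a stable meromorphic $L^c$-bundle with slope in $i\mathfrak z$, where $L$ is the centraliser of a torus in $G$.

### 1.3 New results

**Theorem A.** *A meromorphic $G^c$-bundle $P$ has a moderate reduction solving (1) if and only if it is polystable. In that case $c=c(P)$, and the reduction is unique up to holomorphic automorphisms of $P$. The monopole is irreducible if and only if $P$ is stable.*

*Hence isomorphism classes of moderate $G$-monopoles on $M\setminus Z$ correspond bijectively to isomorphism classes of polystable meromorphic $G^c$-bundles.*

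Let $\mu$ be a cocharacter, and write $\mu(z)=z^\kappa$ and $\mu_*=i\kappa$. Call $p\in Z$ a *Dirac point of charge $\mu$* if it has a box $U$ in which:

- $Z=\{t=z_1=0\}$;
- there are holomorphic sections $\mathbf e_\pm$ of $P$ on $U\setminus\{z_1=0,\ \pm t\le0\}$ with $\mathbf e_-=\mathbf e_+\mu(z_1)$.

Put $R=(t^2+|z_1|^2)^{1/2}$. The *Dirac metric* $h_D$ has matrix $(R\pm t)^{\mp\kappa}$ in the frame $\mathbf e_\pm$.

**Theorem B.** *Consider a monopole on $M\setminus Z$, and let $r=\operatorname{dist}(\cdot,Z)$.*

1. *Near a Dirac point, it is moderate if and only if $|\Phi|=O(r^{-1})$. In that case $|F_A|+|\nabla\Phi|=O(r^{-2})$, and in suitable coordinates $h$ and $h_D$ are mutually bounded.*
2. *Let $n=1$ and let $Z$ be finite. The monopole is moderate if and only if each $p\in Z$ is a singularity of Dirac type in the sense of [CH, Sm]. That is, near $p$ the $G$-bundle is that of a $\mu$-Dirac monopole, and*
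$$\Phi=\frac{\mu_*}{2r}+O(1),\qquad\nabla(r\Phi)=O(1).$$
*In that case $p$ is a Dirac point of $P$ of the same charge $\mu$.*

Here is the product case in Smith's terms. Let $X$ be a compact connected Kähler manifold. Give $M=(\mathbb R/\tau\mathbb Z)\times X$ the product metric, and take $b=0$. Let $\mathcal P$ be a holomorphic $G^c$-bundle on $X$. Let $\rho$ be a meromorphic automorphism of $\mathcal P$, holomorphic and invertible off distinct irreducible hypersurfaces $D_1,\dots,D_l$. These may be singular and may intersect. For $t_j\in(0,\tau)$ put
$$
Z=\bigcup_j\{t_j\}\times D_j\ \cup\bigcup_{t_i\ne t_j}S^1\times(D_i\cap D_j).
$$
These data define a meromorphic bundle $P(\mathcal P,\rho)$ with monodromy $\rho$ (§8).

**Corollary C.** *The bundle $P(\mathcal P,\rho)$ carries an irreducible moderate monopole if and only if every $\rho$-invariant meromorphic reduction $\mathcal P_Q$ to a maximal parabolic subgroup satisfies*
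$$
\tau\deg\mathcal N+\sum_j(\tau-t_j)\operatorname{ord}_{D_j}(\rho_{\mathcal N})\deg D_j<0. \tag{2}
$$
*Here $\mathcal N=\det\operatorname{ad}\mathcal P_Q$, and $\rho$ acts on it by the meromorphic function $\rho_{\mathcal N}$. The monopole is unique up to isomorphism.*

Smith's theorem is the case $\dim X=1$, combined with Theorem B(2). Beyond the results in §1.1, we obtain all higher dimensions, singular sets that need not be smooth, and non-Riemannian flows. The last of these is new even for the ordinary Bogomolny equation in dimension three (§8). As in [Sm], the correspondence is one of sets.

The main new step is Proposition 5. It constructs a background metric without a local model or a resolution of the singularities.

## 2. Local formulas

Let $H$ be the matrix of $h$ in a holomorphic frame. For $\varepsilon\in\xi^\perp\otimes\mathbb C$ of type $(1,0)$,
$$
A(\bar\varepsilon)=0,\qquad A(\varepsilon)=H^{-1}\varepsilon H,\qquad A(\xi)=i\Phi=\tfrac12H^{-1}\xi H. \tag{3}
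$$
Put $\eta_0=\partial_t$ and $\eta_j=2\partial_{z_j}$. Substituting (3) gives
$$
K(h)=-\sum_{j,k=0}^n a^{jk}\bar\eta_k(H^{-1}\eta_jH)-H^{-1}vH.
$$
Here $(a^{jk})$ is positive Hermitian and $v$ is a combination of the $\eta_j$. Both are independent of the bundle and of $H$.

For a line bundle, $K$ is real, and it vanishes when $H=|e^{\varphi}|^2$ with $\varphi$ holomorphic. Hence $v=\beta\partial_t$ with $\beta$ real. Thus $\Delta=\sum a^{jk}\eta_j\bar\eta_k+\beta\partial_t$, and
$$
\Delta H=\sum a^{jk}(\eta_kH)^*H^{-1}\eta_jH-HK(h). \tag{4}
$$
The sum is a nonnegative matrix. "Subharmonic" will always refer to $\Delta$.

Near any point we can replace $t$ by a solution of $\Delta t=0$ with $\xi t>0$, by solving a Dirichlet problem on a small ball. In such a *harmonic box* $U$ we have $\beta=0$. Give $U\times S^1_\theta$ the complex coordinates $(t+i\theta,z)$ and the Hermitian metric defined by $(a^{jk})$. Then $K(h)$ is the usual mean curvature of the pulled-back Hermitian holomorphic bundle.

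The following standard pointwise formulas therefore hold on $M$; see [LT], [UY] and [ZZZ, §2]. We write $\bar\partial$ for the partial connection along $\mathcal V$.

For a holomorphic section $v$, and a holomorphic subbundle $F$ with orthogonal projection $\pi$,
$$
\Delta\log|v|^2\ge-|K(h)|,\qquad \operatorname{tr}K(h|_F)=\operatorname{tr}(\pi K(h))-|\bar\partial\pi|^2. \tag{5}
$$
If $h=ke^s$ and $\psi_l(x)=(e^{lx}-1)/x$, then
$$
\tfrac12\Delta|s|^2=\mathcal E(s)+\operatorname{tr}\bigl((K(k)-K(h))s\bigr),\qquad
\mathcal E(s)=\langle\psi_1(\operatorname{ad}s)\bar\partial s,\bar\partial s\rangle_k. \tag{6}
$$
The function $d(h,k)=|s|$ is the fibrewise distance in the nonpositively curved space $G^c/G$. Since $\mathcal E(s)\ge|\bar\partial|s||^2$, we have, weakly and for any $c\in i\mathfrak z$,
$$
\Delta\,d(h,k)\ge-|K(h)-c|_h-|K(k)-c|_k. \tag{7}
$$

## 3. Meromorphic bundles and removable singularities

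Put $\ell_f=1+\bigl|\log|f|\bigr|$. A function has *logarithmic growth* if, near each point, it is $O(\ell_f)$ for some holomorphic $f\not\equiv0$. Let $h_{\mathbf e}$ be the reduction in which the frame $\mathbf e$ is unitary.

We use the Thullen-type extension theorem [Siu]. Let $D$ be a hypersurface in a complex manifold $B$, and let $O$ be an open set meeting every component of $D$. Then every meromorphic map from $(B\setminus D)\cup O$ to a projective variety extends meromorphically to $B$.

For a component $D'$, the set $I\times D'$ has dimension $m-2$, so it is not contained in $Z$. This gives:

**(T)** *A meromorphic map from $B\setminus D$ to a projective variety extends to $B$ if it extends near $z$ for every $(t,z)\in(I\times D)\setminus Z$.*

**Lemma 1.** *Let $P$ be meromorphic.*

1. *A reduction $h$ is moderate if and only if $d(h,h_{\mathbf e})$ has logarithmic growth for every meromorphic frame $\mathbf e$. The distance between two moderate reductions has logarithmic growth.*
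2. *Every holomorphic reduction of $P$ to a parabolic or Levi subgroup locally contains meromorphic frames. Associated vector bundles and their holomorphic subbundles are meromorphic, and a moderate reduction induces moderate metrics on them.*
3. *Moderate reductions exist.*

*Proof.* (1) By (T), the matrix relating two meromorphic frames is meromorphic on $B$, as is its inverse. So $d(h_{\mathbf e},h_{\mathbf e'})$ has logarithmic growth. After shrinking the box and replacing $f$ by a multiple, boundedness of all $fe_i,fe_i^*$ is equivalent to logarithmic growth of $d(h,h_{\mathbf e})$.

(2) In a meromorphic frame, a reduction to such a subgroup $S$ is a map $B\setminus\{f=0\}\to G^c/S$. By (T) it extends meromorphically to a projective closure. The map $G^c\to G^c/S$ is Zariski locally trivial. Composing with a rational section gives a meromorphic $G^c$-valued function $g$ such that $\mathbf eg$ lies in the reduction.

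Matrix coefficients of representations are polynomials in the entries of $g$ and $g^{-1}$, which gives the assertion on associated bundles. For subbundles, apply the first assertion to a general linear group.

(3) Fix $U,f,\mathbf e$. Near a point of $\{f=0\}\setminus Z$, any smooth local reduction $k$ satisfies $|f^2e_i|_k,|f^2e_i^*|_k\le1$. Hence $d(k,h_{\mathbf e})\le C\ell_f$ there, with $C$ depending only on $N$. Near other points of $U\setminus Z$, use $h_{\mathbf e}$.

Glue these reductions by a partition of unity and the centre of mass in $G^c/G$. Balls are convex, so the bound persists on $U\setminus Z$. Glue over finitely many boxes in the same way, using (1). ∎

**Lemma 2.** *Let $U\subset M$ be open, and let $u$ have logarithmic growth on $U$. Suppose $\Delta u=\sigma$ on $U\setminus Z$, where $\sigma$ is a signed measure whose negative part has locally finite mass in $U$. Then $\sigma$, extended by zero, has locally finite mass, and $\Delta u=\sigma$ on $U$.*

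*In particular, suppose $u$ is continuous and $\Delta u\ge-C$ off $Z$. Then $u$ is locally bounded above on $U$. If $U=M$, then $\int_{M\setminus Z}\Delta u\,d\nu=0$.*

*Proof.* For small $\delta>0$, the function $|f|^{-\delta}$ is locally integrable. Jensen's inequality therefore gives $\int_{B_r}|u|\le Cr^m|\log r|$ for small balls, locally uniformly in the centre.

Let $\varphi\ge0$ be a test function in a box. Cover a neighbourhood of $Z\cap\operatorname{supp}\varphi$ by finitely many dyadic cubes of sides $r_i$, with $\sum r_i^{m-5/2}<\epsilon$. By [HP, Lemma 3.1] there is $\vartheta=\sum\vartheta_i$, with values in $[0,1]$ and equal to $1$ on the cubes. Here $\vartheta_i$ is supported in the doubled $i$th cube, and $|\partial^j\vartheta_i|\le Cr_i^{-j}$ for $j\le2$. Thus
$$
\int|u\,\Delta^*(\vartheta\varphi)|\le C\sum r_i^{m-2}|\log r_i|\le C\epsilon .
$$
Let $\epsilon\to0$ in $\int u\,\Delta^*((1-\vartheta)\varphi)=\int(1-\vartheta)\varphi\,d\sigma$. Fatou's lemma gives $\int\varphi\,d\sigma^+<\infty$. Dominated convergence then gives the identity. The last assertions follow from the sub-mean-value inequality and the definition of $\nu$. ∎

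## 4. Regularity and the Dirichlet problem

The next lemma follows an idea of Hildebrandt, used for Hermitian metrics by Bando and Siu [BS].

**Lemma 3.** *Let $B\subset\mathbb R^d$, $d\ge3$, be a ball about $0$. Let $\mathcal L$ be a real uniformly elliptic operator with Lipschitz leading coefficients, bounded first-order coefficients and $\mathcal L1=0$. Let $H$ be a smooth positive Hermitian matrix function on $B\setminus\{0\}$ with*
$$
H^{\pm1}\le C_0,\qquad\mathcal L(H^{\pm1})\ge-C_0,\qquad|\mathcal LH|\le C_0(1+|dH|^2).
$$
*Then $H$ extends to a $C^{1,\delta}$ function on $B$ for some $\delta>0$, with interior bounds depending only on these data.*

*Proof.* Each function $v^*H^{\pm1}v$ is a bounded subsolution. A point has zero capacity, so Caccioppoli's inequality shows that $H\in W^{1,2}_{\rm loc}(B)$ and that the inequalities hold weakly on $B$.

Choose finitely many vectors $v_i$ such that the numbers $w_i=v_i^*Hv_i$ determine $H$ linearly. For concentric balls about any point, put
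$$o(r)=\sum_i\operatorname{osc}_{B_r}w_i,\qquad \epsilon=o(4r)-o(r)+r^2.$$
The weak Harnack inequality [GT, Ch. 8] bounds the mean of $\sup_{B_{4r}}w_i-w_i$ over $B_{2r}$ by $C\epsilon$. So, in the mean on $B_{2r}$, $H$ is within $C\epsilon$ of its average $H_r$, and $H^{-1}$ is within $C\epsilon$ of $H_r^{-1}$.

The local maximum principle now gives $H\le H_r+C\epsilon$ and $H^{-1}\le H_r^{-1}+C\epsilon$ on $B_r$. Hence $o(r)\le C\epsilon$, that is,
$$o(r)\le\tfrac{C}{C+1}\,o(4r)+r^2.$$
Iteration gives a Hölder bound. Finally, continuous $W^{1,2}$ solutions of diagonal elliptic systems with quadratic gradient growth are $C^{1,\delta}$, with bounds controlled by the modulus of continuity [Gi, Ch. VI]. ∎

By (4), applied to $E$ and $E^*$, the lemma applies to bounded solutions of $K(h)=c$. With Schauder estimates, it shows that locally bounded families of solutions are precompact in $C^\infty_{\rm loc}$. It also shows that a bounded solution extends smoothly across a point.

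**Lemma 4.** *Let $\Omega\Subset M\setminus Z$ be a connected open set with smooth nonempty boundary. Let $k$ be a smooth reduction on $\overline\Omega$, and let $c\in i\mathfrak z$. There is a reduction $h$, continuous on $\overline\Omega$ and smooth inside, with $K(h)=c$ and $h|_{\partial\Omega}=k|_{\partial\Omega}$.*

*Proof.* **Small domains.** Suppose $\overline\Omega$ lies in a harmonic box on which $P$ is trivial. On a compact Hermitian manifold with nonempty boundary, every smooth boundary metric on a holomorphic vector bundle extends uniquely to a metric of zero mean curvature. This is due to Donaldson [D] in the Kähler case and to Zhang [Z] in general. Apply it on $\overline\Omega\times S^1$. By uniqueness the solution is $S^1$-invariant, so we get a matrix $H$ on $\overline\Omega$ with $K=0$.

Since $G^c$ is reductive, it is the stabiliser of a vector $w$ in a rational representation of $GL_N$. Give this representation a $U(N)$-invariant inner product. The function $\langle(H+H^{-1}-2)w,w\rangle$ is nonnegative, subharmonic by (4), and zero on $\partial\Omega$. So $Hw=w$. Hence $H\in\exp(i\mathfrak g)$, and $H$ defines a reduction to $G$.

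To obtain $K=c$, multiply by $e^{-\varphi c}$, where $\Delta\varphi=1$ and $\varphi|_{\partial\Omega}=0$. Continuous boundary data are handled by approximation, using (7) and Lemma 3.

**General domains.** We use Schwarz's alternating method. Write $\Omega$ as a union of smoothly bounded small domains $\Omega^1,\dots,\Omega^p$. Let $T_i$ replace a continuous reduction on $\Omega^i$ by the solution with the same boundary values. Let $\Pi_i$ be harmonic replacement of functions on $\Omega^i$. Put $T=T_p\cdots T_1$ and $\Pi=\Pi_p\cdots\Pi_1$.

Solve $\Delta\varphi=-\sup|K(k)-c|$ on $\Omega$, with $\varphi|_{\partial\Omega}=0$. By (7), each $T_i$ preserves the condition $d(h,k)\le\varphi$, and $d(T_ih,T_ih')\le\Pi_i\,d(h,h')$. Hence
$$d(T^{q+q'}k,T^qk)\le\Pi^q\varphi.$$
Successive harmonic replacements of the superharmonic function $\varphi$ decrease. Their limit is harmonic on each $\Omega^i$ and lies between $0$ and $\varphi$, so it is zero. The convergence is uniform by Dini's theorem. Thus $T^qk$ converges uniformly to some $h$ with $Th=h$.

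It remains to show that each $T_i$ fixes $h$. Put $h^i=T_i\cdots T_1h$, indexed cyclically. Suppose $\max_{i,j}d(h^i,h^j)$ has a positive maximum, attained at $x\in\Omega$ by the pair $(i,j)$. Move each index backwards until $x\in\Omega^i$ and $x\in\Omega^j$. This does not change the values at $x$.

Now $d(h^i,h^j)$ is subharmonic near $x$, hence constant near $x$. So the set of maximum points is open and closed in $\Omega$. This contradicts the zero boundary values. Therefore all $h^i$ equal $h$, and $h$ is a solution. ∎

## 5. A background reduction and the degree

**Proposition 5.** *Every meromorphic $P$ has a moderate reduction $h_0$ with $K(h_0)=0$ near $Z$.*

*Proof.* Assume $Z\ne\emptyset$. Choose a moderate reduction $k$ and a small closed ball $B_0\subset M\setminus Z$. Exhaust the connected manifold $M\setminus Z$ by smoothly bounded connected open sets $\Omega_j\supset B_0$. Solve $K(h_j)=0$ on $\Omega_j\setminus B_0$ with boundary values $k$, and extend $h_j$ by $k$. Put
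$$\delta_j=\|\log(k^{-1}h_j)\|_{\rm op}.$$
This operator-norm distance satisfies the triangle inequality and is comparable to $d$.

Take a box $U$ with data $f,\mathbf e$ such that all $fe_i,fe_i^*$ are $k$-bounded. Put
$$
W(h)=\log\sum_i\bigl(|fe_i|_h^2+|fe_i^*|_h^2\bigr),\qquad w_j=\bigl(W(h_j)-\sup W(k)\bigr)^+.
$$
The function $w_j$ is continuous and nonnegative. It is subharmonic in $\Omega_j\setminus B_0$ by (5), and zero elsewhere. Hence it is subharmonic on all of $U$.

Since $W(h)=2\log|f|+\|\log(h_{\mathbf e}^{-1}h)\|_{\rm op}+O(1)$, we have
$$
|w_j-\delta_j|\le C\ell_f, \tag{8}
$$
with $C$ independent of $j$.

We claim that $l_j=\|\delta_j\|_{L^1(M)}$ is bounded. Otherwise pass to a subsequence with $l_j\to\infty$. By (8), the subharmonic functions $w_j/l_j$ are bounded in $L^1_{\rm loc}(U)$, so they are precompact there. Using (8) on finitely many boxes, a subsequence of $\delta_j/l_j$ converges in $L^1(M)$ to a subharmonic function of norm one. This function is constant because $M$ is closed. But it vanishes on $B_0$, a contradiction.

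The sub-mean-value inequality now bounds $w_j$ locally uniformly on $U$, including near $Z$. By (7), $\Delta\,d(h_j,k)\ge-|K(k)|$ on $M\setminus Z$. So $d(h_j,k)$ is locally uniformly bounded on $M\setminus Z$.

By Lemma 3, a subsequence converges on $M\setminus(Z\cup B_0)$ to a solution of $K=0$. It is moderate because the $w_j$ are locally bounded. Interpolating with $k$ near $B_0$ gives $h_0$. ∎

Now let $h$ be a moderate metric on a meromorphic line bundle, with $K(h)$ merely bounded above. The function $u=\log(h/h_0)$ has logarithmic growth, and $\Delta u=K(h_0)-K(h)\ge-C$. Lemma 2 gives
$$\int K(h)\,d\nu=\int K(h_0)\,d\nu.$$
Passing to determinants, the degree is well defined. It is additive on tensor products of line bundles, and it does not change when $Z$ is enlarged.

Let $h$ be a moderate metric with $K(h)$ bounded on a vector bundle. Let $F$ be a holomorphic subbundle defined off a singular set. By Lemma 1 and (5), the preceding argument applies to the induced metric on $\det F$. Therefore
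$$
\deg F=\int\bigl(\operatorname{tr}(\pi K(h))-|\bar\partial\pi|^2\bigr)\,d\nu. \tag{9}
$$

## 6. Proof of Theorem A

For $\zeta\in i\mathfrak g$, let $Q_\zeta$ be the parabolic subgroup whose Lie algebra is the sum of the nonpositive eigenspaces of $\operatorname{ad}\zeta$. It is the stabiliser of the increasing eigenvalue filtration of $\zeta$ on $\mathbb C^N$. Every parabolic subgroup has this form, and $G\cap Q_\zeta$ is the centraliser of $\zeta$.

### 6.1 Uniqueness

Applying characters to a moderate solution gives $c=c(P)$. Let $k$ and $h=ke^s$ be two such solutions. By (7) and Lemmas 1 and 2, $|s|$ is bounded. Applying Lemma 2 to $|s|^2$ and using (6) gives $\int\mathcal E(s)\,d\nu=0$. So $s$ is holomorphic, and the automorphism $e^{s/2}$ carries one reduction to the other.

### 6.2 Monopoles are polystable

The metric induced by a moderate monopole on $\operatorname{ad}P$ has $K=0$. For a maximal parabolic reduction over $M\setminus Z'$, formula (9) gives
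$$\deg\operatorname{ad}P_Q=-\int|\bar\partial\pi|^2\,d\nu\le0.$$
Separating Hermitian and skew-Hermitian parts shows that $\bar\partial\pi=0$ if and only if $\pi$ is parallel and commutes with $\operatorname{ad}\Phi$.

Write $Q=Q_\zeta$. The projection onto $\mathfrak q$ and the element $\zeta$ have the same stabiliser in $G$. So equality produces a parallel section in the orbit of $\zeta$ that commutes with $\Phi$. This section is holomorphic and bounded, so it extends across $Z'\setminus Z$ by Riemann's theorem. The monopole is then reducible.

Conversely, a noncentral parallel section commuting with $\Phi$ gives a reduction of degree zero to any maximal parabolic containing the corresponding $Q_\zeta$. Thus the monopole is irreducible if and only if $P$ is stable.

In general, choose a centraliser $L$ of a torus, of least dimension, to which the monopole reduces. The $L$-monopole is moderate by Lemma 1. It is irreducible, since otherwise it would reduce to a smaller such centraliser. Its $L^c$-bundle is therefore stable of slope $c$, and $P$ is polystable.

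### 6.3 Existence

By induction of structure group from $L$, we may assume that $P$ is stable. We combine exhaustion by Dirichlet problems, as in [M1], with the limiting argument of Uhlenbeck–Yau [UY] and Simpson [Si, §5].

Take $h_0$ from Proposition 5. The central component of $K(h_0)$ is smooth on $M$ and has mean $c=c(P)$. Solve $\Delta\varphi=K(h_0)_{\mathfrak z}-c$ on $M$, and replace $h_0$ by $h_0e^\varphi$. Now $K_0=K(h_0)$ is bounded and has central component $c$.

Let $Z_0=Z$ if $Z\neq\emptyset$, and let $Z_0$ be a point otherwise. Exhaust $M\setminus Z_0$ by connected smooth domains $\Omega_j$. Solve
$$K(h_0e^{s_j})=c\ \text{ on }\Omega_j,\qquad s_j|_{\partial\Omega_j}=0,$$
and extend $s_j$ by zero. The central component of $s_j$ is harmonic on $\Omega_j$, hence zero. By (7), $\Delta|s_j|\ge-C$ on $M$, so
$$
\sup|s_j|\le C(1+l_j),\qquad l_j=\|s_j\|_{L^1}. \tag{10}
$$
If a subsequence of $l_j$ is bounded, Lemma 3 gives a solution at bounded distance from $h_0$, which is smooth across the auxiliary point. It is moderate, and we are done. Suppose therefore that $l_j\to\infty$.

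**The limit.** The function $(|s_j|^2-\epsilon)^+$ has compact support in $\Omega_j$. Kato's inequality gives $\int_{|s_j|^2>\epsilon}\Delta|s_j|^2\,d\nu\le0$. Use (6) and $\operatorname{tr}(cs_j)=0$, and let $\epsilon\to0$. For $u_j=s_j/l_j$ we get
$$
\int\Bigl(\langle\psi_{l_j}(\operatorname{ad}u_j)\bar\partial u_j,\bar\partial u_j\rangle+\operatorname{tr}(K_0u_j)\Bigr)d\nu\le0. \tag{11}
$$
The $u_j$ are uniformly bounded by (10). The function $\psi_l$ is positive and increases with $l$. So $\bar\partial u_j$ is bounded in $L^2$. Since $u_j$ is Hermitian and vanishes on $\partial\Omega_j$, it is bounded in $W^{1,2}_{\rm loc}(M\setminus Z_0)$.

A subsequence converges to some $u$, weakly in that space and boundedly almost everywhere. In particular $\|u\|_{L^1}=1$.

Replace $\psi_{l_j}$ in (11) by $\psi_l$ with $l$ fixed. Pass to the limit by weak lower semicontinuity, and then let $l\to\infty$. Write matrix entries in an eigenbasis of $u$, with eigenvalues $x_p$. Since $\psi_l(x)\to\infty$ for $x\ge0$ and $\psi_l(x)\to1/|x|$ for $x<0$, we obtain
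$$
(\bar\partial u)_{pq}=0\ \text{ if }x_p\ge x_q,\qquad
\int\Bigl(\operatorname{tr}(K_0u)+\sum_{x_p<x_q}\frac{|(\bar\partial u)_{pq}|^2}{x_q-x_p}\Bigr)d\nu\le0. \tag{12}
$$

The gradient at $u$ of a real invariant polynomial $\phi$ on $i\mathfrak g$ commutes with $u$. So (12) gives $\bar\partial\phi(u)=0$, and $\phi(u)$ is constant. Thus $u$ lies almost everywhere in the orbit of one element $0\ne\zeta\in i[\mathfrak g,\mathfrak g]$.

Let $\lambda_1<\dots<\lambda_e$ be the distinct eigenvalues of $\zeta$. Let $\pi_a$ be the spectral projection of $u$ for the eigenvalues at most $\lambda_a$. Differentiating it and using (12) gives
$$
(1-\pi_a)\bar\partial\pi_a=0,\qquad
\int\Bigl(\operatorname{tr}(K_0u)+\sum_{a<e}(\lambda_{a+1}-\lambda_a)|\bar\partial\pi_a|^2\Bigr)d\nu\le0. \tag{13}
$$

**The reduction.** By the local regularity theorem of [UY], a $W^{1,2}$ orthogonal projection with $(1-\pi)\bar\partial\pi=0$ defines a meromorphic map to a Grassmannian. Apply this on $U\times S^1$ for harmonic boxes $U\subset M\setminus Z_0$. The maps are independent of $\theta$, hence also of $t$. So the $\pi_a$ define holomorphic subbundles $E_a$ off a closed set $Z_1\subset M\setminus Z_0$. Locally, $Z_1$ is an interval times an analytic set of codimension at least two.

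Near $Z_0$, these maps extend meromorphically in a meromorphic frame, by (T). So there $Z_1$ lies over the union of $\{f=0\}$ and the indeterminacy sets. Hence $Z'=Z_0\cup Z_1$ is a singular set.

The flag $(E_a)$ takes values in the closed orbit $G^c/Q_\zeta$ almost everywhere, hence everywhere on $M\setminus Z'$. It therefore defines a holomorphic reduction to $Q_\zeta$. Since $u=\lambda_e-\sum_{a<e}(\lambda_{a+1}-\lambda_a)\pi_a$, formulas (9) and (13) give
$$
\sum_a\lambda_a\deg(E_a/E_{a-1})\le0. \tag{14}
$$

The left side is the degree of this reduction with respect to the real character $\chi_\zeta(Y)=\operatorname{tr}(\zeta Y)$ of $\mathfrak q_\zeta$. Choose simple roots $\alpha_i$ with $\alpha_i(\zeta)\le0$. The character $\chi_\zeta$ vanishes on the centre, and $\chi_\zeta(\alpha_i^\vee)$ has the sign of $\alpha_i(\zeta)$. So $\chi_\zeta$ is a nonempty combination, with negative coefficients, of the fundamental weights for which $\alpha_i(\zeta)<0$.

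Each such weight is a positive multiple of the character $\det\operatorname{Ad}$ of a maximal parabolic containing $Q_\zeta$. By stability, each has negative degree. The left side of (14) is therefore positive. This contradiction proves Theorem A. ∎

## 7. Proof of Theorem B

Work in a box where $Z=\{t=z_1=0\}$. There $r$ and $R$ are comparable.

**A bound on $\Phi$ implies moderation.** Take a holomorphic frame on a slice $t=-\delta$ and transport it along the flow. Its vectors and their duals satisfy $|\partial_t\log|v||\le C|\Phi|\le C/R$. Since $\int dt/R\le C\ell_{z_1}$, multiplication by a power of $z_1$ makes them bounded. They then extend to $U\setminus Z$ by Riemann's theorem. So the monopole is moderate.

**Isolated points are Dirac points when $n=1$.** If $P$ is meromorphic, the frames transported from $t=\pm\delta$ differ by a meromorphic $G^c$-valued function. By the Cartan decomposition, this function is $g_1(z)\mu(z)g_2(z)$ with $g_1,g_2$ holomorphic and $G^c$-valued. Absorb $g_1$ and $g_2$ into the frames.

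It remains to study a moderate solution at a Dirac point.

**Comparison with $h_D$.** Replace $t$ by $\varrho t+\operatorname{Re}(\varsigma z_1)$, for suitable smooth functions $\varrho>0$ and $\varsigma$ of $z_2,\dots,z_n$. This makes the block $(a^{jk})_{0\le j,k\le1}$ scalar along $Z$. For $\Psi=\log(R+t)$ we have
$$
\eta_0\Psi=\frac1R,\qquad\eta_0^2\Psi=-\frac t{R^3}=-\eta_1\bar\eta_1\Psi,\qquad\eta_0\eta_1\Psi=-\frac{\bar z_1}{R^3}. \tag{15}
$$
Hence $\Delta\Psi=O(R^{-1})$. Also $\Delta R\ge1/(CR)$ near $Z$.

Let $v$ be a weight vector of $\kappa$. The function $w=\log(|\mathbf e_+v|_h^2/|\mathbf e_+v|_{h_D}^2)$ is unchanged if $\mathbf e_+$ is replaced by $\mathbf e_-$, so it is smooth off $Z$. It has logarithmic growth, since $h$ and $h_D$ are moderate.

By (5), $w+CR$ is subharmonic for large $C$. Lemma 2 bounds it above. The same holds for the dual bundle, so $h$ and $h_D$ are mutually bounded.

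On the ball of radius $R(x)/10$ about a point $x$ with $\pm t\ge0$, use the frame $\mathbf e_\pm R(x)^{\pm\kappa/2}$. In it $H$ and $H^{-1}$ are uniformly bounded. After rescaling, Lemma 3 and Schauder estimates give $\partial^jH=O(R^{-j})$. By (3), this proves part 1.

**The Hopf lift.** Now let $n=1$. Rescale the coordinates so that the metric is Euclidean at $p$; then $2a^{jk}(p)=\delta^{jk}$. Following Kronheimer [K] and Pauly [P], put
$$t=|u_1|^2-|u_2|^2,\qquad z=2u_1u_2,\qquad R=|u|^2.$$
On a punctured ball in $\mathbb C^2$, the pulled-back bundle has the holomorphic frame
$$\tilde{\mathbf e}=\mathbf e_+(\sqrt2u_1)^\kappa=\mathbf e_-(\sqrt2u_2)^{-\kappa}.$$
It is unitary for $h_D$. So the matrix $S$ of $h$ in this frame is bounded, as is $S^{-1}$.

On functions of $(t,z)$ we have $\partial_{u_j}=\sum_p\Theta_{jp}\eta_p$, where
$$\Theta=\begin{pmatrix}\bar u_1&u_2\\-\bar u_2&u_1\end{pmatrix}$$
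is $|u|$ times a unitary matrix. On such functions, $Y:=u_1\partial_{u_1}-u_2\partial_{u_2}$ acts as $R\partial_t$.

Define $\tilde a$ by $\sum\tilde a^{jk}\Theta_{jp}\bar\Theta_{kq}=2Ra^{pq}$, and put $\tilde\Delta=\sum\tilde a^{jk}\partial_{u_j}\partial_{\bar u_k}$. Then $\tilde a=1+O(|u|^2)$, and its first derivatives are $O(|u|)$. The chain rule gives
$$
-2RK=\sum\tilde a^{jk}\partial_{\bar u_k}(H^{-1}\partial_{u_j}H)+\gamma H^{-1}YH
$$
for a real function $\gamma$ independent of $H$. Testing on $H=R+t=2|u_1|^2$ shows that $\gamma=2R\Delta\Psi$. By (15),
$$\gamma=q/R^2+O(R),$$
where $q$ is a real quadratic form on $\mathbb R^3$ and the remainder is Lipschitz. In the frame $\tilde{\mathbf e}$, the equation $K=c$ becomes
$$
\tilde\Delta S=\sum\tilde a^{jk}(\partial_{u_k}S)^*S^{-1}\partial_{u_j}S-\gamma YS+\gamma S\kappa-2RSc. \tag{16}
$$

We have $S(e^{i\theta}u_1,e^{-i\theta}u_2)=e^{-i\theta\kappa}S(u)e^{i\theta\kappa}$. Hence $YS=(\operatorname{Re}Y)S+\frac12[S,\kappa]$. Put $\mathcal L=\tilde\Delta+\gamma\operatorname{Re}Y$. By (16), both $\mathcal LS$ and $\mathcal L(S^{-1})$ are sums of a bounded term and a nonnegative term quadratic in $dS$. Lemma 3 gives $S\in C^{1,\delta}$ across $0$.

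Change the frame by $S(0)^{-1/2}$, and then by $\exp(-\sum u_j\partial_{u_j}S(0))$. Both changes are holomorphic, $G^c$-valued and circle-equivariant. They amount to new choices of $\mathbf e_\pm$, so (16) still holds. We may thus assume $S(0)=1$ and $dS(0)=0$.

Write $q=q_0+q_1R^2$ with $q_0$ harmonic and $q_1$ constant. Put
$$\varphi=-\frac{q_0}{4R}+\frac{q_1R}{2}.$$
This function is homogeneous of degree two in $u$, so it is $C^{1,1}$. It satisfies $\sum\partial_{u_j}\partial_{\bar u_j}\varphi=R\Delta_{\mathbb R^3}\varphi=q/R^2$.

The functions $\gamma u_j$, $\gamma(S-1)$ and $\gamma-\tilde\Delta\varphi$ are Lipschitz. So (16) shows that $\tilde\Delta(S-\varphi\kappa)$ is Hölder continuous. By Schauder theory, $S\in C^{1,1}$. Hence
$$\partial_u^j(S-1)=O(|u|^{2-j})\qquad(j=0,1,2).$$

**Descent.** Over the cones $\{\pm t>-R/2\}$, take the sections of the Hopf map with $u_1>0$ and with $u_2>0$, respectively. Along them, derivatives in $(t,z)$ satisfy $\partial^j(S-1)=O(R^{1-j})$ for $j\le2$.

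The frame $\tilde{\mathbf e}S^{-1/2}$ gives two $h$-unitary frames with transition function $\mu(z/|z|)$. They identify the $G$-bundle with the Dirac bundle. In these frames, (3) gives
$$
\Phi=\frac{i\kappa}{2R}+\Phi_1,\qquad\Phi_1=O(1),\qquad d\Phi_1=O(R^{-1}),\qquad A=i\kappa\,a_0+O(1),
$$
where $a_0=O(R^{-1})$ is a scalar one-form. Thus $\nabla(R\Phi)=O(1)$. Finally, $r/R=1+O(R)$ has bounded gradient, so we may replace $R$ by $r$. The limit of $2r\Phi$ determines $\mu$ up to conjugacy. ∎

## 8. Products and examples

*Proof of Corollary C.* In $([0,\tau]\times X)\setminus Z$, let $W_-$ be the complement of $\bigcup[t_j,\tau]\times D_j$. Let $W_+$ be the complement of $\bigcup[0,t_j]\times D_j$. These two sets cover. Glue the pullback of $\mathcal P$ on $W_-$ to its pullback on $W_+$ by $\rho$, and identify the slices $t=0,\tau$ by the identity. This defines $P=P(\mathcal P,\rho)$. Local frames of $\mathcal P$ give meromorphic frames of $P$.

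By (T), a parabolic reduction of $P$ off a singular set is locally a meromorphic function of $z$. It therefore gives a meromorphic reduction of $\mathcal P$, invariant under the monodromy $\rho$. The converse follows from the gluing construction. It remains to compare degrees.

The line bundle $\det\operatorname{ad}P_Q$ is glued from $(\mathcal N,\rho_{\mathcal N})$. Give it a moderate metric $h$ with $K(h)$ bounded. Choose a smooth metric $k$ on $\mathcal N$, and put $u=\log(h/k)$ using the identification on $W_-$. On $W_+$, away from the singular set, $u-\log|\rho_{\mathcal N}|^2$ is smooth.

The Poincaré–Lelong formula computes $\Delta u$ off the singular set, and Lemma 2 extends the result across it. So $\bar u(t)=\int_Xu$ satisfies
$$
\tfrac12\bar u''(t)=2\pi\Bigl(\deg\mathcal N+\sum_{t_j<t}\operatorname{ord}_{D_j}(\rho_{\mathcal N})\deg D_j\Bigr)-\int_XK(h).
$$
Here degrees on $X$ are taken against $\omega^{n-1}/(n-1)!$.

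Continuing $u$ slightly past the ends gives $u(t+\tau)=u(t)+\log|\rho_{\mathcal N}|^2$. Hence $\bar u'(\tau)=\bar u'(0)$. Integrating in $t$ shows that $\int_MK(h)$ is $2\pi$ times the left side of (2). In this case $\nu$ is the normalised volume measure, so Theorem A gives the corollary. ∎

**A non-Riemannian flow.** Let $\sigma(z)=qz$ with $0<|q|<1$, or let $\sigma(z)=z+1$. Let $M$ be the mapping torus of $\sigma$ on $\mathbb P^1$. Give it any metric $dt^2+g_t$ with $g_t$ in the standard conformal class, and take $b=0$. The flow lines are geodesics. The flow preserves no transverse metric, because $\sigma$ preserves no metric on $\mathbb P^1$.

Glue the trivial $PGL_2$-bundle as above, using $\rho=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$, and identify the ends by $\sigma$. A Borel reduction would give a rational function $y$ with $y(z)y(\sigma z)=z$. This is impossible, since the left side has even order at infinity. So the bundle is stable. Theorems A and B give an irreducible $SO(3)$ solution of $F_A=*d_A\Phi$ with exactly two Dirac singularities.

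**Higher dimensions.** Let $X$ be any projective manifold. Let $a$ be the ratio of two general sections of a very ample line bundle, and let $D$ be its polar divisor. Then $a^2-4$ is not a square. So $\rho=\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$ preserves no meromorphic line in the trivial bundle. For every Kähler metric on $X$ and every $t_0\in(0,\tau)$, Corollary C gives an irreducible $SU(2)$-monopole on $S^1\times X$, smooth off $\{t_0\}\times D$.

## References

- [BS] S. Bando, Y.-T. Siu, *Stable sheaves and Einstein–Hermitian metrics*, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994.
- [BaH] D. Baraglia, P. Hekmati, *A foliated Hitchin–Kobayashi correspondence*, Adv. Math. 408 (2022), 108661.
- [BiH] I. Biswas, J. Hurtubise, *Monopoles on Sasakian three-folds*, arXiv:1412.4050.
- [CH] B. Charbonneau, J. Hurtubise, *Singular Hermitian–Einstein monopoles on the product of a circle and a Riemann surface*, IMRN 2011, 175–216.
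- [D] S. K. Donaldson, *Boundary value problems for Yang–Mills fields*, J. Geom. Phys. 8 (1992), 89–122.
- [Gi] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton, 1983.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [GKO] L. H. S. Gomes, H. Kasuya, T. Ono, *Kobayashi–Hitchin correspondence on equivariant and basic bundles*, arXiv:2611.18283.
- [HP] R. Harvey, J. Polking, *Removable singularities of solutions of linear partial differential equations*, Acta Math. 125 (1970), 39–56.
- [K] P. B. Kronheimer, *Monopoles and Taub-NUT metrics*, M.Sc. thesis, Oxford.
- [LT] M. Lübke, A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.
- [M1] T. Mochizuki, *Kobayashi–Hitchin correspondence for analytically stable bundles*, arXiv:1712.08978.
- [M2] T. Mochizuki, *Triply periodic monopoles and difference modules on elliptic curves*, arXiv:1903.03264.
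- [M3] T. Mochizuki, *Periodic monopoles and difference modules*, arXiv:1712.08981.
- [MY] T. Mochizuki, M. Yoshino, *Some characterizations of Dirac type singularity of monopoles*, arXiv:1702.06268.
- [P] M. Pauly, *Monopole moduli spaces for compact 3-manifolds*, Math. Ann. 311 (1998), 125–146.
- [R] A. Ramanathan, *Stable principal bundles on a compact Riemann surface*, Math. Ann. 213 (1975), 129–152.
- [Si] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988), 867–918.
- [Siu] Y.-T. Siu, *Extension of meromorphic maps into Kähler manifolds*, Ann. of Math. 102 (1975).
- [Sm] B. H. Smith, *Singular $G$-monopoles on $S^1\times\Sigma$*, arXiv:1501.03337.
- [UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986), S257–S293; note, ibid. 42 (1989), 703–707.
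- [Y] M. Yoshino, *A Kobayashi–Hitchin correspondence between Dirac-type singular mini-holomorphic bundles and HE-monopoles*, arXiv:1902.09995.
- [Z] X. Zhang, *Hermitian–Einstein metrics on holomorphic vector bundles over Hermitian manifolds*, J. Geom. Phys. 53 (2005), 315–335.
- [ZZZ] C. Zhang, P. Zhang, X. Zhang, *Higgs bundles over non-compact Gauduchon manifolds*, arXiv:1804.08994.
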